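\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\val}{\mathrm{VAL}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\rad}{\mathrm{Rad}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Joint Replenishment with Arbitrary Ordering Costs:\\ Optimal Approximation Guarantees via Jittered Dispatching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the approximability of continuous-time joint replenishment when the cost of an order is an arbitrary monotone function of the quantities it contains. Given an oracle for choosing a single good order, we construct a policy whose long-run average cost is within factor $\alpha+\eps$ of the best dynamic policy, where $\alpha=2/\theta\approx1.7007$ and $\theta>0$ solves $\theta^2=2(1-e^{-\theta})$. When the cost depends only on the set of commodities ordered, the factor improves to $\sqrt2+\eps$. Both constants are best possible unless $\mathrm P=\mathrm{NP}$, even when all order types are listed explicitly. As a consequence, we obtain what appear to be the first constant-factor guarantees against all policies for the infinite-horizon inventory routing problem with capacitated vehicles: $1.701$ in the Euclidean plane and $2.562$ in general metrics.
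\end{abstract}

\tableofcontents

\section{Introduction}

One of the best-known facts in inventory theory is that commodities with constant demand rates can be coordinated almost perfectly. Power-of-$2$ policies come within about $2\%$ of optimal, and recent approximation schemes, beginning with that of \citet{Segev23}, remove even this gap for the classical joint replenishment problem. These guarantees need ordering costs of a particular form: a joint fee plus commodity-specific fees or, for power-of-$2$ policies, a submodular function of the set being ordered.

The cost of an actual shipment is seldom of this form. It may depend on the length of a vehicle route, on whether the goods fit into a truck, or on a supplier's price schedule. Models with such features, most notably inventory routing, have been studied for over three decades. Their guarantees, however, are typically asymptotic, limited to special parameter regimes, or measured against a restricted class of policies. In this paper we drop every structural assumption on ordering costs except monotonicity, and identify exactly how well the resulting problem can be approximated.

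\subsection{Model formulation}\label{subsec:model}

\paragraph{Orders and policies.} There are $n$ commodities, each consumed at a constant rate over $[0,\infty)$. We choose units so that every rate equals $1$. Holding one unit of commodity $i$ costs $2H_i>0$ per unit of time. An \emph{order} is a vector $q\in\bbR^n_+$ of quantities, and placing it costs $c(q)\in[0,\infty]$. We assume that $c$ is monotone, meaning that $c(q')\le c(q)$ whenever $q'\le q$, and that every commodity appears in some order of finite cost. The function $c$ is \emph{set-based} if it depends only on the support $\supp(q)$. The classical problem is the case $c(q)=K_0+\sum_{i\in\supp(q)}K_i$.

A \emph{policy} is a sequence of orders $q^1,q^2,\ldots$ placed at times $0\le\tau_1\le\tau_2\le\cdots$ tending to infinity. Simultaneous orders are allowed and are paid for separately. Shortages are forbidden, so the inventory levels $I_i(t)=\sum_{k:\tau_k\le t}q^k_i-t$ must be nonnegative. We wish to minimize the long-run average cost
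\[
\limsup_{t\to\infty}\ \frac1t\Bigg(\sum_{k:\tau_k<t}c(q^k)+\sum_{i\in[n]}2H_i\int_0^tI_i(s)\,ds\Bigg),
\]
whose infimum over all policies is denoted by $\opt$. In particular, the benchmark need not be periodic.

\paragraph{Access to the cost function.} An algorithm needs some way of finding good orders. Define
\[
f(q)=c(q)+\sum_{i\in[n]}H_iq_i^2,\qquad r^*(p)=\inf\Big\{\frac{f(q)}{p\cdot q}\ :\ p\cdot q>0\Big\}\quad\text{for } p\in\bbR_+^n\setminus\{0\}.
\]
For one commodity and a fixed ordering cost, computing $r^*$ is the Economic Order Quantity problem. In general, it asks for one order whose cost is smallest relative to its worth under the prices $p$. A \emph{$\beta$-oracle} receives $p$ and returns $q$ with $p\cdot q>0$ and $f(q)\le\beta\,r^*(p)\,p\cdot q$. If $c$ is hard to evaluate, the oracle also supplies an explicit way of placing the order, such as a route, whose cost then replaces $c(q)$ on the left side and in our cost bounds. Running times count oracle calls and elementary operations on real numbers.

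The simplest example is a \emph{menu}. This is an explicit list of order types, each with a positive cost and an upper limit $u_i\in[0,\infty]$ on every quantity, and $c(q)$ is the least cost of a type that accommodates $q$. Menus have polynomial-time $(1+\eps)$-oracles, as shown in Section~\ref{subsec:relaxation}.

\paragraph{Inventory routing.} Here the commodities are retailers, located together with a depot $0$ in a metric space with distances $d$. One unit for retailer $i$ occupies space $s_i>0$, and an unlimited number of vehicles of capacity $Q\in(0,\infty]$ is available. An order is a single route, with
\[
c(q)=K_0+\sum_{i\in\supp(q)}K_i+\tsp(\supp(q))\quad\text{if }\sum_{i\in[n]}s_iq_i\le Q,
\]
and $c(q)=\infty$ otherwise. The fees $K_0,\ldots,K_n$ are nonnegative, and $\tsp(S)$ is the length of a shortest tour through $S\cup\{0\}$. We assume that every nonempty route has positive cost.

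\subsection{Known results and open questions}\label{subsec:known}

\paragraph{Power-of-2 policies and approximation schemes.} The guarantee $\frac{1}{\sqrt2\ln2}\approx1.02$ goes back to \citet{Roundy85,Roundy86} and \citet{JMM85}. It was extended to monotone submodular set-based costs by \citet{FZ92}. For the classical cost function, \citet{Segev23} gave an efficient approximation scheme within the class of periodic policies, and asked which neighboring models could be handled as well. \citet{Segev25} later obtained such a scheme against all dynamic policies.

\paragraph{Beyond submodularity.} \citet{HR97} considered arbitrary monotone set-based costs. The guarantee of their power-of-$2$ policies depends on how closely $c$ can be approximated by a submodular function. \citet{Adelman03} and \citet{AK05,AK12} studied general subset costs together with limits on quantities, developing duality theory, lower bounds, and price-directed policies that perform well in experiments. We are not aware of a constant-factor guarantee for any of these general models, which leads to our first question:
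\begin{quote}
\emph{Is submodularity needed for a constant-factor approximation? If not, what is the best factor attainable for arbitrary ordering costs?}
\end{quote}

\paragraph{Routing costs.} \citet{AF90,AF93} designed heuristics for infinite-horizon inventory routing that are asymptotically optimal among policies built on a fixed collection of service regions. \citet{GS90} proved that direct shipping is $94\%$-effective when all economic lot sizes are a large fraction of the vehicle capacity. \citet{CFS98} characterized the asymptotic effectiveness of fixed-partition and zero-inventory-ordering policies. \citet{FNR14} obtained constant factors relative to the best periodic schedule. For finite horizons, time-varying demand and uncapacitated vehicles, \citet{BO20} attained a doubly logarithmic factor, improving on \citet{NS16}. Our second question is therefore:
\begin{quote}
\emph{Can infinite-horizon inventory routing be approximated within a constant factor of the best policy, with no restriction on the instance or on the benchmark?}
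\end{quote}

\subsection{Main results}

Let $\theta\approx1.1760$ be the unique positive root of $\theta^2=2(1-e^{-\theta})$, and let
\begin{equation}\label{eq:alpha}
\alpha=\frac2\theta=\frac{\theta}{1-e^{-\theta}}\approx1.7007 .
\end{equation}
Our first theorem shows that, up to this constant, the infinite-horizon problem is no harder than choosing a single order.

\begin{theorem}\label{thm:main}
Given a $\beta$-oracle and $\eps\in(0,\frac12)$, a deterministic algorithm running in time polynomial in $n$ and $1/\eps$ computes a number $\val\le(\alpha+\eps)\,\beta\cdot\opt$ and a description of a randomized policy. The policy never has a shortage, its long-run average cost is at most $\val$ almost surely, and each of its orders can be generated in polynomial time. For set-based costs, $\alpha$ can be replaced by $\sqrt2$.
\end{theorem}

For menus, we thus estimate $\opt$ within factor $\alpha+\eps$, or $\sqrt2+\eps$ in the set-based case. Neither constant can be improved, which completes the answer to the first question.

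\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate $\opt$ within factor $\alpha-\eps$ on menus, and within factor $\sqrt2-\eps$ on set-based menus.
\end{theorem}

The second question has a positive answer as well.

\begin{theorem}\label{thm:irp}
For every fixed $\eps>0$, inventory routing can be approximated in polynomial time, in the sense of Theorem~\ref{thm:main}, within the following factors:
\begin{center}
\begin{tabular}{lcc}
 & Any capacity $Q$ & $Q=\infty$\\ \hline
Euclidean plane & $\alpha+\eps$ & $\sqrt2+\eps$\\
General metrics & $\frac{1+\sqrt{17}}{2}+\eps$ & $2+\eps$
\end{tabular}
\end{center}
\end{theorem}

The guarantees remain constant when the depot holds inventory and pays for its own orders; see Section~\ref{subsec:central}. We do not claim that the factors in Theorem~\ref{thm:irp} are optimal for routing costs.

\paragraph{Relation to earlier techniques.} Our relaxation is of the type used by \citet{Adelman03} and \citet{AK12}. Rounding activity rates by random scheduling is familiar from maintenance, broadcast and age-of-information problems, where it loses a factor of $2$ in waiting time \citep{BBNS02,Kadota18}. The set-based upper bound rests on the same calculation.

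Quantity-dependent costs are harder, since an order cannot be enlarged to bridge a long gap. We treat inventory as a queue running backward in time, using the classical tools of \citet{Loynes62} and \citet{Kingman64}. The hardness construction is a partition system in the style of \citet{Feige98}, which \citet{BFF21} used to obtain Poisson-type thresholds for static coverage problems. The additional difficulty here is that a policy controls the timing of its orders. We must show that no time-varying Poisson supply beats a uniform one, a statement in the spirit of the theorem of \citet{Rolski81} on queues with nonstationary input.

\paragraph{Outline.} Section~\ref{sec:algorithm} describes the policy, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. Sections~\ref{sec:irp} and~\ref{sec:hard} establish Theorems~\ref{thm:irp} and~\ref{thm:hard}, respectively. Several supporting proofs are collected in Section~\ref{sec:more}.

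\section{Algorithmic Overview: Jittered Dispatching}\label{sec:algorithm}

\subsection{High-level plan}

The usual way to coordinate commodities is to make their orders coincide. With general costs this can be wasteful, because rarely needed commodities may do better by taking turns on frequent orders. The next observation, proved in Section~\ref{subsec:proof_pot}, makes this precise. \citet{Bosman17} found a similar phenomenon for routing with fixed turnover times.

\begin{observation}\label{obs:pot}
There are set-based menus on which every power-of-$2$ policy costs $\Omega(\sqrt{\log n})\cdot\opt$.
\end{observation}

We therefore make no attempt to synchronize. Instead, we proceed in three steps:
\begin{enumerate}
\item \emph{Templates.} A relaxation that ignores timing provides a short list of orders, called templates, and a rate for each of them.
\item \emph{Times.} The rates are increased by a constant factor. Each template is then dispatched once per period, at an independent random instant.
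\item \emph{Quantities.} A template serves only as an upper limit. Each commodity looks ahead and receives its goods nearly as late as these limits allow.
\end{enumerate}

\subsection{The relaxation}\label{subsec:relaxation}

Let $x_q$ represent the rate at which order $q$ is placed. Over finitely supported $x\ge0$, consider
\begin{equation}\label{eq:lp}\tag{LP}
\lp=\inf\Big\{\sum_qx_qf(q)\ :\ \sum_qx_qq_i\ge1\ \ \forall\,i\in[n]\Big\}.
\end{equation}
The following two lemmas are proved in Sections~\ref{subsec:proof_lb} and~\ref{subsec:proof_mwu}.

\begin{lemma}\label{lem:lb}
For every policy and every $t>0$, there is a feasible solution $x$ to \eqref{eq:lp} such that $t\sum_qx_qc(q)$ and $t\sum_qx_q\sum_iH_iq_i^2$ are at most the ordering cost and the holding cost, respectively, of this policy over $[0,t)$. In particular, $\lp\le\opt$.
\end{lemma}

\begin{lemma}\label{lem:mwu}
Suppose that a procedure, given any $p\in\bbR^n_+\setminus\{0\}$, returns an order $q$ with $p\cdot q>0$ and a charge $\hat f\ge0$ with $\hat f\cdot\|p\|_1\le B\,p\cdot q$. The constant $B$ need not be known. Then $J=O(\eps^{-2}n\log(2n))$ calls suffice to compute weights $x_j>0$ for the returned orders $q^1,\ldots,q^J$ such that $\sum_jx_jq_i^j\ge1$ for all $i$, and $\sum_jx_j\hat f_j\le(1+O(\eps))B$.
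\end{lemma}

\paragraph{Computing templates.} Every feasible $x$ satisfies
\begin{equation}\label{eq:weak}
\sum_qx_qf(q)\ \ge\ r^*(p)\sum_qx_q\,p\cdot q\ \ge\ r^*(p)\,\|p\|_1 .
\end{equation}
Hence a $\beta$-oracle meets the hypothesis of Lemma~\ref{lem:mwu} with $\hat f=f(q)$ and $B=\beta\cdot\lp$.

We next remove oversized entries from the resulting solution. Let $m_i'=\sum_jx_j(q^j_i)^2$. Entries $q_i^j>m_i'/\eps$ contribute at most $\eps$ to $\sum_jx_jq_i^j$. We set them to zero, divide all weights by $1-\eps$, and let $m_i=m_i'/(1-\eps)$. We now have, for every commodity $i$,
\begin{equation}\label{eq:templates}
\sum_jx_jq_i^j\ge1,\qquad\sum_jx_j(q_i^j)^2\le m_i,\qquad\max_jq_i^j\le\frac{m_i}{\eps},
\end{equation}
and, by monotonicity of $c$,
\begin{equation}\label{eq:budget}
\sum_jx_jc(q^j)+\sum_iH_im_i\ \le\ (1+O(\eps))\,\beta\cdot\opt .
\end{equation}

\paragraph{Building oracles from trial values.} Let $r_1$ be the best ratio $f(q)/(p\cdot q)$ among single-commodity orders. It has a closed form in all of our applications. Keeping only the most valuable commodity of an order does not increase $f$ and retains a $1/n$ share of $p\cdot q$. Thus $r^*(p)\in[r_1/n,r_1]$, and it is enough to examine $O(\eps^{-1}\log(2n))$ \emph{trial values} $r$, forming a geometric progression with ratio $1+\eps$ that covers $[r_1/n,4r_1]$. For each of them we look for an order with $f(q)<r\,p\cdot q$, and we return the best order found.

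For a fixed type in a menu, $r\,p\cdot q-\sum_iH_iq_i^2$ is maximized by $q_i=\min\{u_i,rp_i/(2H_i)\}$. Such an order is therefore found whenever $r>r^*(p)$, giving a $(1+\eps)$-oracle.

\subsection{The final policy}\label{subsec:policy}

\paragraph{Dispatch times.} Fix a speed-up factor $a>0$, and let $\lambda_j=ax_j$. For each template $j$, divide time into \emph{periods} $(k/\lambda_j,(k+1)/\lambda_j]$, $k=0,1,\ldots$. In every period, template $j$ is dispatched at one uniformly random instant. All of these instants are independent. They are drawn when first needed and then stored, so the policy may consult future dispatch times.

\paragraph{Quantities for general costs.} Here we take $a=\alpha$. Each commodity $i$ is handled separately. Let $A_i(t,u]$ be the sum of $q_i^j$ over all dispatches, of any template $j$, that occur in $(t,u]$. With $h_i=\eps m_i$, define the target stock at time $kh_i$ by
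\begin{equation}\label{eq:target}
S_{i,k}=h_i+\max_{l\ge k}\big\{(l-k)h_i-A_i(kh_i,lh_i]\big\},
\end{equation}
where $k$ and $l$ are nonnegative integers. Write $A_{i,k}=A_i(kh_i,(k+1)h_i]$. During $(kh_i,(k+1)h_i]$, we deliver a total of $\min\{S_{i,k+1},A_{i,k}\}$ units, divided among the dispatches in proportion to their entries $q^j_i$. Every order is thus dominated by its template.

\paragraph{Quantities for set-based costs.} Here we take $a=\sqrt2$. A dispatch of a template with $q^j_i>0$ delivers just enough of commodity $i$ to last until the next such dispatch. The support of every order is thus contained in that of its template.

\medskip
In both cases, the initial stock is obtained through finitely many orders at time $0$, which do not affect long-run averages.

\section{Analysis}\label{sec:analysis}

Every dispatch of template $j$ costs at most $c(q^j)$. Our long-run ordering cost is therefore at most $a\sum_jx_jc(q^j)$ for every outcome of the random choices. It remains to verify feasibility and to bound holding costs.

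\subsection{Diminishing returns}

Let $X$ be a finite multiset of \emph{supplies}, each consisting of a time and a nonnegative amount. Let $A^X(t,u]$ be the total amount with times in $(t,u]$. The stock needed at time $t$ in order to avoid shortages until time $b$ is
\[
W^X(t,b)=\sup_{t\le u\le b}\big\{(u-t)-A^X(t,u]\big\}.
\]
The next property drives both the upper bound and the hardness result.

\begin{lemma}\label{lem:dr}
For every supply $y$, the saving $W^X(t,b)-W^{X+y}(t,b)$ is nonnegative and does not increase when supplies are added to $X$.
\end{lemma}
\begin{proof}
Let $y$ have time $s$ and amount $z$. We may assume that $s\in(t,b]$, since otherwise the saving is zero. Let $M_1$ and $M_2$ be the suprema of $(u-t)-A^X(t,u]$ over $[t,s)$ and over $[s,b]$. The saving equals $\min\{z,(M_2-M_1)^+\}$. Adding an amount $z'$ at a time in $(t,s]$ lowers $M_2$ by exactly $z'$ and $M_1$ by at most $z'$. Adding it after $s$ leaves $M_1$ unchanged and does not raise $M_2$. Adding it at or before $t$ has no effect. In no case does $M_2-M_1$ increase.
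\end{proof}

\subsection{Cost analysis: General ordering costs}\label{subsec:general}

We fix a commodity and omit its index, writing $q_j$ for its entry in template $j$. Let $W(t)=\sup_{u\ge t}\{(u-t)-A(t,u]\}$.

\begin{lemma}\label{lem:mean}
$\E[W(t)]\le m/\theta$ for every $t\ge0$.
\end{lemma}
\begin{proof}
\emph{Comparison with Poisson dispatches.} Fix $b>t$ and one period of one template, and condition on all other dispatches. Let $w(k)$ be the expectation of $W^X(t,b)$ when this period contains $k$ independent uniform dispatches. By Lemma~\ref{lem:dr}, $w(k)-w(k+1)$ is nonincreasing in $k$, so $w$ is convex. By Jensen's inequality, replacing the single dispatch by a $\mathrm{Poisson}(1)$ number of dispatches cannot decrease the expectation. We make this replacement in each of the finitely many periods that meet $(t,b]$, and then let $b\to\infty$. It thus suffices to prove the lemma when the templates are dispatched by independent Poisson processes of rates $\lambda_j$.

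\emph{An exponential bound.} Let $\gamma=\theta/m$. The function $g(z)=(1-e^{-\gamma z})/z=\int_0^\gamma e^{-sz}ds$ is convex and decreasing. Put $\nu=\sum_jx_jq_j\ge1$. Jensen's inequality with weights $x_jq_j/\nu$, followed by \eqref{eq:templates} and \eqref{eq:alpha}, gives
\[
\sum_j\lambda_j(1-e^{-\gamma q_j})=\alpha\sum_jx_jq_j\,g(q_j)\ \ge\ \alpha\nu\,g\Big(\frac1\nu\sum_jx_jq_j^2\Big)\ \ge\ \alpha\,g(m)=\frac{\alpha(1-e^{-\theta})}{m}=\gamma .
\]
Consequently $\E[e^{-\gamma A(t,t+s]}]\le e^{-\gamma s}$. By independence of increments, $\exp(\gamma(s-A(t,t+s]))$ is a nonnegative supermartingale in $s$, starting at $1$. The maximal inequality yields $\Pr[W(t)>z]\le e^{-\gamma z}$, and hence $\E[W(t)]\le1/\gamma$.
\end{proof}

\paragraph{Bounded look-ahead.} An interval $(t,u]$ contains at least $\lambda_j(u-t)-2$ whole periods of template $j$. By \eqref{eq:templates}, for every outcome,
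\[
(u-t)-A(t,u]\ \le\ \frac{2Jm}{\eps}-(\alpha-1)(u-t).
\]
Hence the targets $S_k$ are uniformly bounded, and the maximum in \eqref{eq:target} is attained with $l-k\le3J/\eps^2$. Each value $A(kh,lh]$ is computed by counting whole periods and inspecting at most two boundary periods per template. Every order can therefore be generated in polynomial time.

\paragraph{Feasibility.} Separating the term $l=k$ in \eqref{eq:target} gives $S_k-h=(S_{k+1}-A_k)^+$. The amount delivered during $(kh,(k+1)h]$ is thus
\[
\min\{S_{k+1},A_k\}=S_{k+1}-S_k+h .
\]
Starting with $I(0)=S_0$, we obtain $I(kh)=S_k$ for all $k$. Throughout this interval, the stock is at least $S_k-h\ge0$ and at most $S_{k+1}+h$.

\paragraph{Holding cost.} Since $S_k\le h+W(kh)$, Lemma~\ref{lem:mean} gives $\E[S_k+h]\le(1/\theta+2\eps)m$. Each $S_k$ depends only on periods that meet a window of fixed length starting at $kh$. For a sufficiently large integer $N$, the variables $S_k$ within each residue class modulo $N$ are therefore independent and uniformly bounded. By the strong law of large numbers, the long-run average stock is almost surely at most $(1/\theta+2\eps)m$. The corresponding holding cost is at most $(\alpha+4\eps)Hm$.

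\subsection{Cost analysis: Set-based ordering costs}

We state this bound for every speed-up factor, as it is reused in Section~\ref{subsec:metric}.

\begin{lemma}\label{lem:set}
Suppose that $\sum_jx_jq_i^j\ge1$ and $\sum_jx_j(q^j_i)^2\le m_i$. Under the set-based rule with speed-up factor $a$, the stock of commodity $i$ is uniformly bounded, and its long-run holding cost is almost surely at most $\frac2aH_im_i$.
\end{lemma}
\begin{proof}
Let $y_i=\sum_{j:q^j_i>0}x_j$. By Cauchy--Schwarz, $1\le y_im_i$. The stock $I_i(t)$ equals the time until the next dispatch containing $i$, so it is at most $2/\lambda_j$ for any template $j$ containing $i$. The probability that template $j$ is not dispatched in $(t,t+z]$ is
\[
\prod_{\text{periods }P}\big(1-\lambda_j\,|P\cap(t,t+z]|\big)\le e^{-\lambda_jz}.
\]
Thus $\Pr[I_i(t)>z]\le e^{-ay_iz}$ and $\E[I_i(t)]\le m_i/a$. The strong law applies to the variables $\int_k^{k+1}I_i(t)\,dt$ exactly as above.
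\end{proof}

\paragraph{Putting it all together.} For general costs, set $\val=(\alpha+4\eps)\big(\sum_jx_jc(q^j)+\sum_iH_im_i\big)$. For set-based costs, replace the leading factor by $\sqrt2$. We have shown that the cost of our policy is almost surely at most $\val$. Inequality \eqref{eq:budget}, after rescaling $\eps$, completes the proof of Theorem~\ref{thm:main}.

\section{Inventory Routing}\label{sec:irp}

\subsection{The Euclidean plane}

The first row of Theorem~\ref{thm:irp} follows from Theorem~\ref{thm:main} and the next lemma, since the cost function is set-based when $Q=\infty$.

\begin{lemma}
For every fixed $\eps\in(0,\frac12)$, inventory routing in the plane has a polynomial-time $(1+\eps)^3$-oracle.
\end{lemma}
\begin{proof}
Consider a trial value $r$ with $(1+\eps)r^*(p)<r\le(1+\eps)^2r^*(p)$. There is an order $q^*$, with support $S^*$, such that $(1+\eps)f(q^*)<r\,p\cdot q^*$. We guess $\Delta=\max_{i\in S^*}d(0,i)$ and discard all retailers farther than $\Delta$ from the depot.

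\emph{Discretizing loads.} For each retailer $i$ and each integer level $1\le k\le n/\eps+n$, define a quantity and a prize by
\[
q_i(k)=\min\Big\{\frac{rp_i}{2H_i},\ \frac{k\eps Q}{ns_i}\Big\},\qquad\pi_i(k)=rp_iq_i(k)-H_iq_i(k)^2-K_i .
\]
The levels $k_i^*=\lceil ns_iq_i^*/(\eps Q)\rceil$, for $i\in S^*$, sum to at most $n/\eps+n$. They satisfy $\pi_i(k_i^*)\ge rp_iq_i^*-H_i(q_i^*)^2-K_i$, because $q_i(k_i^*)$ maximizes this concave expression over an interval containing $q_i^*$. If $Q=\infty$, we omit levels and use $q_i=rp_i/(2H_i)$.

\emph{Finding a route.} We compute a set $S$, levels $k_i$ summing to at most $n/\eps+n$, and a tour through $S\cup\{0\}$ of length $\len$, such that
\begin{equation}\label{eq:arora}
\sum_{i\in S}\pi_i(k_i)-\len\ \ge\ \sum_{i\in S^*}\pi_i(k_i^*)-(1+\eps)\tsp(S^*).
\end{equation}
This is done by the $k$-TSP scheme of \citet{Arora98}, with a different counter. Snap all points to a grid whose spacing is a small constant times $\eps\Delta/n$. This changes the length of any tour by at most $\eps\Delta/4\le\eps\,\tsp(S^*)/8$, and leaves a bounding box with side $O(n/\eps)$ in grid units.

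Arora's structure theorem states that, for at least half of the shifts of the quadtree dissection, the snapped set $S^*\cup\{0\}$ has a tour within factor $1+\eps/2$ of optimal that crosses each side of each square $O(1/\eps)$ times, and only at $O(\eps^{-1}\log(n/\eps))$ prescribed portals. His dynamic program optimizes over all such tours through all subsets. Its table is indexed by a square, a crossing pattern, and the number of points visited in the square. We replace the last index by the sum of the levels chosen in the square, and store the maximum of prizes minus length. Both quantities add over subsquares, and retailers at a common grid point are handled by a knapsack recursion. Trying all shifts yields \eqref{eq:arora} in polynomial time. If $\Delta=0$, only the knapsack recursion is needed.

\emph{Conclusion.} By the choice of $q^*$, the right side of \eqref{eq:arora} exceeds $K_0$. The order with entries $q_i(k_i)$ on $S$ therefore has ratio below $r$, apart from having a load of up to $(1+\eps)Q$. Dividing its entries by $1+\eps$ restores the capacity constraint and increases the ratio by a factor of at most $1+\eps$.
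\end{proof}

\subsection{General metrics}\label{subsec:metric}

We first absorb the fees into the metric, replacing $d(i,j)$ by $d(i,j)+(K_i+K_j)/2$ for distinct $i,j\in\{0,\ldots,n\}$. The cost of a route is now its length. Our plan is to ignore the capacity at first and to split overloaded routes afterward. We use two known tools.

\begin{itemize}
\item \emph{Prize-collecting tours} (\citealp{GW95}; see also \citealp{ABHK11}). Given prizes $\pi_i\ge0$, one can find in polynomial time a set $S$ and a tour through $S\cup\{0\}$, of length $\len$, such that $\len+2\pi([n]\setminus S)\le2\,\tsp(S')+2\pi([n]\setminus S')$ for every $S'$. Equivalently,
\begin{equation}\label{eq:gw}
\len-2\pi(S)\ \le\ 2\,\tsp(S')-2\pi(S').
\end{equation}
\item \emph{Tour splitting} \citep{HRK85}. A tour of length $\len$ that delivers $q$ can be replaced by simultaneous routes of load at most $Q$ and total length at most $\len+\frac2Q\sum_is_iq_id(0,i)$. Indeed, arrange the load along the tour and return to the depot after every $Q$ units, with a uniformly random offset. The expected number of returns from retailer $i$ is $s_iq_i/Q$. Only $O(n)$ offsets need to be compared, and repeated direct trips are listed with their multiplicities.
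\end{itemize}

\paragraph{Templates.} For a factor $a>0$ to be chosen, let $\lp'$ be the value of \eqref{eq:lp} when $f$ is replaced by
\[
f'(q)=2a\,\tsp(\supp(q))+\frac2a\sum_iH_iq_i^2,
\]
with no capacity constraint. Let $r'$ be the corresponding optimal ratio for given prices $p$. For a trial value $r$, put $q_i=arp_i/(4H_i)$, which maximizes $rp_iq_i-\frac2aH_iq_i^2$, and let $2a\pi_i$ be this maximum. If $r>r'$, then some $S'$ has $\tsp(S')<\pi(S')$, so \eqref{eq:gw} gives $\len<2\pi(S)$. Restricting $q$ to $S$, we get
\[
\hat f:=a\cdot\len+\frac2a\sum_{i\in S}H_iq_i^2\ <\ r\sum_{i\in S}p_iq_i .
\]
Some trial value lies in $(r',(1+\eps)r']$. By \eqref{eq:weak} applied to $f'$, Lemma~\ref{lem:mwu} can be used with $B=(1+\eps)\lp'$.

\paragraph{The policy and its cost.} We dispatch the resulting templates under the set-based rule with speed-up factor $a$. By Lemma~\ref{lem:set}, with $m_i=\sum_jx_j(q_i^j)^2$, the cost is almost surely at most $\sum_jx_j\hat f_j\le(1+O(\eps))\lp'$. We then split every dispatched tour. Since stocks are bounded, each retailer receives one unit per unit of time in the long run. Splitting therefore adds at most $\rad=\frac2Q\sum_is_id(0,i)$ to the average cost.

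\paragraph{Comparison with the optimum.} Take any policy and any $t>0$, and let $R$ and $Y$ be its average routing and holding costs over $[0,t)$. The solution provided by Lemma~\ref{lem:lb} shows that $\lp'\le2aR+\frac2aY$. It also shows that $\rad\le R$, because a route with load at most $Q$ has length at least $2\max_{i\in\supp(q)}d(0,i)\ge\frac2Q\sum_is_iq_id(0,i)$. Hence
\[
\lp'+\rad\ \le\ (2a+1)R+\frac2aY .
\]
For $a=(\sqrt{17}-1)/4$, both coefficients equal $(1+\sqrt{17})/2$. When $Q=\infty$, we have $\rad=0$, and $a=1$ gives the factor $2$. This completes the proof of Theorem~\ref{thm:irp}.

\subsection{Central inventories}\label{subsec:central}

Suppose, as in the two-echelon models of \citet{AF93} and \citet{HR97}, that all goods pass through a warehouse. It pays $K_w>0$ per incoming order and holds commodity $i$ at cost $2G_i$, where $0<G_i\le H_i$. Then every factor $\rho$ in Theorems~\ref{thm:main} and~\ref{thm:irp} yields a factor $\rho+\sqrt2$ for the enlarged system.

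To see this, let $G=\sum_iG_i$ and run our policy unchanged. Every $T=\sqrt{K_w/(2G)}$ time units, the warehouse orders exactly what will be dispatched before its next order. No unit waits longer than $T$, so the added cost is at most $K_w/T+2GT=2\sqrt{2K_wG}$.

The new optimum is at least the old one. It is also at least $2\sqrt{K_wG}$. For this bound, apply Lemma~\ref{lem:lb} to warehouse orders and system-wide stock, with $c\equiv K_w$ and holding parameters $G_i$. By Cauchy--Schwarz, a feasible solution of total rate $y$ costs at least $K_wy+G/y$.

\section{Matching Hardness}\label{sec:hard}

We prove both parts of Theorem~\ref{thm:hard} together. In this section, $Q\in\{1,\infty\}$ is the amount that one order may deliver to each commodity it serves, and $\infty\cdot0=0$. For $w>0$, define
\[
\kappa=\inf_{\gamma>0}\Big\{w\cdot\frac{\gamma}{1-e^{-\gamma Q}}+\frac2\gamma\Big\}.
\]
We will show that, for every rational $w>0$ and every $\eta>0$, it is NP-hard to distinguish $\opt\le w+1$ from $\opt\ge\kappa-3\eta$.

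This implies the theorem. If $Q=\infty$ and $w=1$, then $\kappa=\sqrt2\,(w+1)$. If $Q=1$, then $\gamma/(1-e^{-\gamma})$ is increasing and convex, while $2/\gamma$ is decreasing and convex. For a suitable $w>0$, the derivative of the minimand therefore vanishes at $\gamma=\theta$, and \eqref{eq:alpha} gives $\kappa=\alpha(w+1)$. Since $\kappa$ is continuous in $w$, a nearby rational value suffices.

\subsection{The reduction}

\paragraph{Label Cover.} An instance consists of a simple bipartite graph $(U,V,E)$, regular on each side, alphabets $\Sigma$ and $\Lambda$, and a map $\pi_e:\Sigma\to\Lambda$ for every edge. Labels $\sigma_u\in\Sigma$ and $\ell_v\in\Lambda$ satisfy $e=(u,v)$ if $\pi_e(\sigma_u)=\ell_v$. For every $\delta>0$, there are constant-size alphabets for which it is NP-hard to distinguish instances where all edges can be satisfied from instances where at most a $\delta$-fraction can be \citep{ALMSS98,Raz98,Feige98}.

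\paragraph{The menu.} Let $E_v$ be the set of edges at $v\in V$, and let $D=|E_v|$. We create a commodity $(v,\phi)$ for every $v\in V$ and every function $\phi:\Lambda\to E_v$. Their number $n=|V|\,D^{|\Lambda|}$ is polynomial, and each has $H_i=1/n$.

For every $u\in U$ and $\sigma\in\Sigma$, there is an order type $(u,\sigma)$ of cost $w/|U|$. It may deliver up to $Q$ units of $(v,\phi)$ if $e=(u,v)$ is an edge and $\phi(\pi_e(\sigma))=e$. It delivers nothing to other commodities. For $Q=\infty$, this menu is set-based.

\paragraph{Completeness.} Suppose that a labeling satisfies all edges. At every integer time, place an order of type $(u,\sigma_u)$ for each $u$, delivering one unit to every commodity it serves. Commodity $(v,\phi)$ is served by exactly one of these orders, namely the one at the endpoint of $\phi(\ell_v)$ in $U$. The average cost is $w+1$. In particular, if some commodity is served by no type, the Label Cover instance can be rejected outright.

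\subsection{Soundness}

\paragraph{Intent.} We show that, when few edges can be satisfied, a typical commodity is supplied no better than by a Poisson process. The policy still chooses the intensity of this process over time. The next lemma, proved in Section~\ref{subsec:proof_poisson}, shows that this freedom does not help.

For a finite multiset $X$ of times in $[0,L]$, regarded as supplies of amount $Q$, define
\[
G(X)=2\int_0^LW^X(t,L)\,dt\ \in[0,L^2].
\]
Infinite amounts can be replaced by $L$ without changing $G$, so Lemma~\ref{lem:dr} applies for both values of $Q$.

\begin{lemma}\label{lem:poisson}
For every $\eta>0$, there is a constant $C>0$ with the following property. For every $L>0$ and every finite measure $\mu$ on $[0,L]$, with total mass $|\mu|$ and possibly with atoms, a Poisson process $\Pi$ of intensity $\mu$ satisfies
\[
w|\mu|+\E[G(\Pi)]\ \ge\ (\kappa-\eta)L-C .
\]
\end{lemma}

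Fix $L\ge C/\eta$ and let $\Gamma=\kappa L/w$. Choose an integer $b$, and then $\delta>0$, so that
\begin{equation}\label{eq:params}
L\,\Gamma\,(\Gamma/b+b\delta)\le\eta .
\end{equation}
Suppose that no labeling satisfies more than a $\delta$-fraction of the edges. We show that every policy pays at least $(\kappa-3\eta)L$ in each block $[kL,(k+1)L)$, which gives $\opt\ge\kappa-3\eta$. Fix a block, shift it to $[0,L)$, and assign each of its orders a type that accommodates it.

\paragraph{Dividing the cost among vertices.} For $v\in V$, $\ell\in\Lambda$ and $e=(u,v)\in E_v$, let the \emph{cluster} $X_{\ell,e}$ be the multiset of times of orders with types $(u,\sigma)$ satisfying $\pi_e(\sigma)=\ell$. Let $N_v$ be the total size of all clusters at $v$. Commodity $(v,\phi)$ can be supplied only at the times $X_\phi=\sum_{\ell}X_{\ell,\phi(\ell)}$, so its stock at time $t$ is at least $W^{X_\phi}(t,L)$. By regularity, the cost of the block is at least the average over $v$ of
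\[
F_v=\frac{wN_v}{D}+\E_\phi[G(X_\phi)],
\]
where $\phi$ is uniformly random. If $N_v/D\ge\Gamma$, then $F_v\ge\kappa L$. In the next three steps, we consider a vertex with $N_v/D<\Gamma$.

\paragraph{Step 1: Making clusters independent.} Let $p_\ell$ be the fraction of edges $e\in E_v$ for which $X_{\ell,e}$ is nonempty. Independently for each $\ell$, the multiset $X_\phi$ receives a $\mathrm{Bernoulli}(p_\ell)$ number of uniformly chosen nonempty clusters with label $\ell$. Form $X'$ by using a $\mathrm{Poisson}(p_\ell)$ number of independent such choices instead. Equivalently, every cluster enters $X'$ with an independent $\mathrm{Poisson}(1/D)$ multiplicity. The total variation distance between $\mathrm{Bernoulli}(p)$ and $\mathrm{Poisson}(p)$ is $p(1-e^{-p})\le p^2$. Hence
\[
\E[G(X_\phi)]\ \ge\ \E[G(X')]-L^2\sum_\ell p_\ell^2 .
\]

\paragraph{Step 2: Breaking up clusters.} Split one cluster into two parts $X_1$ and $X_2$, and condition on the multiset $Y$ contributed by all other clusters. Let $g(k,k')=G(Y+kX_1+k'X_2)$. By Lemma~\ref{lem:dr}, the saving from additional copies of $X_1$ is nonincreasing in the number of copies of $X_2$. Thus
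\[
g(k,k)+g(k',k')\ \ge\ g(k,k')+g(k',k).
\]
For independent $\mathrm{Poisson}(1/D)$ variables $Z$ and $Z'$, this gives $\E[g(Z,Z)]\ge\E[g(Z,Z')]$.

We repeat the splitting until every order has its own independent multiplicity. The result is a Poisson process $\Pi$ whose intensity has mass $1/D$ at each of the $N_v$ order times, and $\E[G(X')]\ge\E[G(\Pi)]$. By Lemma~\ref{lem:poisson} and the choice of $L$,
\begin{equation}\label{eq:Fv}
F_v\ \ge\ (\kappa-2\eta)L-L^2\sum_\ell p_\ell^2 .
\end{equation}

\paragraph{Step 3: Bounding the error.} Call $u\in U$ \emph{light} if the block has at most $b$ orders with types of the form $(u,\cdot)$. For every $v\in V$, let $\bar p_v$ be the maximum over $\ell$ of the fraction of edges $e=(u,v)\in E_v$ for which $u$ is light and $X_{\ell,e}$ is nonempty. If $N_v/D<\Gamma$, then at most a $(\Gamma/b)$-fraction of the neighbors of $v$ are not light. Moreover, $\sum_\ell p_\ell\le N_v/D<\Gamma$. Therefore
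\begin{equation}\label{eq:collide}
\sum_\ell p_\ell^2\ \le\ \Gamma\,(\bar p_v+\Gamma/b).
\end{equation}

\paragraph{Decoding a labeling.} Label each $v$ by an $\ell$ that attains $\bar p_v$. Label each light $u$ by the label $\sigma$ of a uniformly random one of its orders, if it has any, and label the remaining vertices arbitrarily. The expected fraction of satisfied edges is at least the average of $\bar p_v/b$. The average of $\bar p_v$ is thus at most $b\delta$. Combining this with \eqref{eq:params}, \eqref{eq:Fv} and \eqref{eq:collide}, the average of $F_v$ over all $v\in V$ is at least
\[
(\kappa-2\eta)L-L^2\,\Gamma\,(b\delta+\Gamma/b)\ \ge\ (\kappa-3\eta)L .
\]
This completes the proof of Theorem~\ref{thm:hard}.

\section{Additional Proofs}\label{sec:more}

\subsection{Proof of Observation~\ref{obs:pot}}\label{subsec:proof_pot}

The commodities are the non-root vertices of a complete binary tree of depth $D$. A vertex at depth $k$ has $H_i=4^{-k}/D$. An order costs $1$ and may contain any commodities on one root-to-leaf path. At each integer time $t$, use the path given by the binary digits of $t$, starting from the least significant one. Every vertex at depth $k$ is then supplied every $2^k$ time units, so $\opt\le2$.

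A power-of-$2$ policy orders commodity $i$ at the multiples of $T_i\in T_0\cdot2^{\mathbb Z}$. Let $F$ be its cost, and let $t_k$ be a median of the intervals at depth $k$. Its holding cost is at least $\sum_kt_k/(2^{k+1}D)$, so $t_k\le4F\cdot2^k$ for at least half of the depths. Choose $T\in T_0\cdot2^{\mathbb Z}$ with $4F\le T<8F$. For each such depth $k$, at least $2^{k-1}$ orders are needed at every odd multiple of $2^kT$. These sets of times are disjoint, and each contributes at least $1/(4T)$ to the average cost. Thus $F\ge D/(64F)$, that is, $F\ge\sqrt D/8$.

\subsection{Proof of Lemma~\ref{lem:lb}}\label{subsec:proof_lb}

Let each commodity be consumed in first-in-first-out order. For every order $q^k$ placed before time $t$, let $\bar q^k\le q^k$ be the part consumed before $t$. Then $\sum_k\bar q_i^k=t$ for all $i$. Assigning weight $1/t$ to each $\bar q^k$ therefore gives a feasible solution, and $c(\bar q^k)\le c(q^k)$.

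The amount $\bar q^k_i$ is consumed during an interval of length $\bar q_i^k$. Throughout this interval, the stock is at least the unconsumed portion of that amount, so the interval incurs a holding cost of at least $H_i(\bar q_i^k)^2$. For a fixed commodity, these intervals are disjoint and lie in $[0,t)$. The claim follows.

\subsection{Proof of Lemma~\ref{lem:mwu}}\label{subsec:proof_mwu}

We use the standard multiplicative-weights method for covering programs \citep{Young95,GK07}. Let $N=\lceil\eps^{-2}\ln(2n)\rceil$. Start with $y=0$, and call $i$ \emph{active} while $y_i<N$. As long as some commodity is active, set $p_i=(1-\eps)^{y_i}$ for active $i$ and $p_i=0$ otherwise. Obtain $q$ and $\hat f$ from the procedure, give $q$ the weight $z=1/\max\{q_i:i\text{ active}\}$, and add $zq$ to $y$. Each iteration increases some active coordinate by $1$, so there are at most $nN$ iterations.

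Let $P=\|p\|_1$. Since $(1-\eps)^s\le1-\eps s$ for $s\in[0,1]$, an iteration decreases $P$ by at least $\eps z\,p\cdot q\ge\eps Pz\hat f/B$. Let $Z$ be the sum of $z\hat f$ over all iterations but the last. At the start of the last iteration,
\[
(1-\eps)^N\le P\le ne^{-\eps Z/B}.
\]
The last iteration has $z\hat f\le Bz\,p\cdot q/P\le B$. Dividing all weights by $N$ gives a feasible solution of total charge at most
\[
\frac{Z+B}{N}\ \le\ B\Big(\frac{\ln n}{\eps N}+\frac1\eps\ln\frac1{1-\eps}+\frac1N\Big)=(1+O(\eps))B .
\]

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{subsec:proof_poisson}

The idea is to measure time by cumulative intensity. The holding cost then becomes a convex function of the resulting clock.

\paragraph{Changing the clock.} Fix a parameter $R>0$, and add mass $R$ to $\mu$ at each of the points $0$ and $L$. Supplies at these two times do not affect $G$. Let $M=|\mu|+2R$ be the new total mass. There is a nondecreasing map $\tau:[0,M]\to[0,L]$ that carries Lebesgue measure to the enlarged measure, with $\tau=0$ on $[0,R)$ and $\tau=L$ on $(M-R,M]$.

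Let $N$ be a unit-rate Poisson process, and let $s_1<\cdots<s_P$ be its points in $[0,M]$. We may take the supply times to be $t_k=\tau(s_k)$. Put $t_0=0$ and $t_{P+1}=L$.

\paragraph{Charging the holding cost to supplies.} Define $Y_{P+1}=0$ and, for $0\le k\le P$,
\[
Y_k=\max_{k<l\le P+1}\big\{t_l-t_k-Q(l-k-1)\big\}=(t_{k+1}-t_k)+(Y_{k+1}-Q)^+ .
\]
On $[t_k,t_{k+1})$, the required stock $W^\Pi(t,L)$ falls at unit rate from $Y_k$ to $(Y_{k+1}-Q)^+$. With $\psi(z)=z^2-((z-Q)^+)^2$, we obtain
\[
G(\Pi)=\sum_{k=0}^P\Big(Y_k^2-\big((Y_{k+1}-Q)^+\big)^2\Big)\ \ge\ \sum_{k=1}^P\psi(Y_k).
\]
The function $\psi$ is convex and increasing on $[0,\infty)$, since $\psi'(z)=2\min\{z,Q\}$.

Suppose that $s_k\le M-R$ and $r\in[0,R]$. Taking $l$ to be the first index with $s_l>s_k+r$, or $P+1$ if there is none, gives
\[
Y_k\ \ge\ \tau(s_k+r)-\tau(s_k)-Q\cdot N(s_k,s_k+r].
\]
For a bounded function $\xi:[0,R]\to\bbR_+$ with $\xi(0)=0$, let
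\[
\Phi(\xi)=\E\Big[\psi\Big(\sup_{0\le r\le R}\{\xi(r)-Q\cdot N(0,r]\}\Big)\Big].
\]
This functional is convex in $\xi$. Given a point of $N$ at $s$, the process to its right is again a unit-rate Poisson process. Writing $\xi_s(r)=\tau(s+r)-\tau(s)$, the Mecke formula therefore yields
\[
\E[G(\Pi)]\ \ge\ \int_0^{M-R}\Phi(\xi_s)\,ds .
\]

\paragraph{Averaging.} For every $r\in[0,R]$,
\[
\int_0^{M-R}\xi_s(r)\,ds=\int_{M-R}^{M-R+r}\tau(s)\,ds-\int_0^r\tau(s)\,ds=Lr .
\]
The average of the functions $\xi_s$ is thus exactly $r\mapsto r/a$, where $a=(M-R)/L$. Define $g_R(a)=a\,\Phi(r\mapsto r/a)$. By Jensen's inequality, $\E[G(\Pi)]\ge L\,g_R(a)$. Since $|\mu|=aL-R$,
\begin{equation}\label{eq:uniform}
w|\mu|+\E[G(\Pi)]\ \ge\ L\,\big(wa+g_R(a)\big)-wR .
\end{equation}

\paragraph{Evaluating uniform intensities.} As $R\to\infty$, $g_R(a)$ increases to $g(a)=a\,\E[\psi(Z)]$, where
\[
Z=\sup_{r\ge0}\{r/a-Q\cdot N(0,r]\}.
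\]
If $Q=1$ and $a\le1$, the process inside the supremum has nonnegative drift, so $Z=\infty$ almost surely and $g(a)=\infty$.

Otherwise, there is a $\gamma>0$ with $a=\gamma/(1-e^{-\gamma Q})$, and $Z$ is exponential with rate $\gamma$. For $Q=\infty$, this holds because $Z$ is the first point of $N$ divided by $a$. For $Q=1$, the martingale $\exp(\gamma(r/a-N(0,r]))$ tends to $0$ and has no upward jumps, so optional stopping gives $\Pr[Z\ge z]=e^{-\gamma z}$. Consequently,
\[
g(a)=a\int_0^\infty2\min\{z,Q\}\,e^{-\gamma z}\,dz=\frac{2a(1-e^{-\gamma Q})}{\gamma^2}=\frac2\gamma .
\]
In all cases, $wa+g(a)\ge\kappa$.

\paragraph{Choosing $R$.} Since $\Phi$ is convex and $\Phi(0)=0$, the function $g_R$ is nonincreasing in $a$. If $a\ge\kappa/w$, then $wa+g_R(a)\ge\kappa$. Otherwise, round $a$ up to a multiple $a'$ of $\eta/(2w)$. Then
\[
wa+g_R(a)\ \ge\ wa'+g_R(a')-\eta/2 .
\]
Only finitely many values $a'$ arise. We can therefore choose $R$, depending only on $w$, $Q$ and $\eta$, so that $wa'+g_R(a')\ge\kappa-\eta/2$ for all of them. The lemma now follows from \eqref{eq:uniform}, with $C=wR$.

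\section{Concluding Remarks}

\paragraph{Better factors for routing?} Theorem~\ref{thm:hard} shows that any improvement on $\alpha$ or $\sqrt2$ must use the structure of the cost function. Routes have such structure, since two tours that meet can exchange their remaining segments. Our policy never does so. We do not know whether inventory routing in the plane admits an approximation scheme, even with uncapacitated vehicles.

\paragraph{Deterministic policies?} Our templates and the bound $\val$ are computed deterministically, and almost every choice of dispatch times meets this bound. It remains open whether the same factors can be attained by a cyclic policy with a polynomial-size description.

\paragraph{Further constraints and echelons?} The present model has no storage limits and no bound on the number of vehicles in use at one time. It would be interesting to determine the best possible guarantees under such constraints, and for assembly or distribution networks with an arbitrary ordering cost at every stage.

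\end{document}
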